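\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\aver}[1]{\langle #1\rangle}

\title{A short proof of stable determination of absorption coefficients in a semilinear transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ren and Zhong showed, under restrictions on the medium and the illumination, that two internal data determine the single-photon and two-photon absorption coefficients of a semilinear radiative transport equation, with Lipschitz stability in $L^2$. We give a short, self-contained proof in which one elementary inequality handles both the forward and the inverse problem. The proof needs no smallness or regularity of the coefficients, and it gives two-sided Lipschitz estimates in every $L^p$, $1\le p\le\infty$.
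\end{abstract}

\section{Introduction}

Consider a bounded, smooth, convex domain $\Omega\subset\bbR^d$, $d\ge2$. Write $X:=\Omega\times\bbS^{d-1}$, and let $\Gamma_-$ consist of the pairs $(\bx,\bv)\in\partial\Omega\times\bbS^{d-1}$ for which $\bv$ points into $\Omega$. This paper concerns the boundary value problem
\begin{equation}\label{EQ:Semi}
\bv\cdot\nabla u+(\sigma_a+\sigma_b\aver{u}+\sigma_s)u=\sigma_sKu\quad\text{in }X,
\qquad u=g\quad\text{on }\Gamma_-,
\end{equation}
in which, with $d\bv$ the uniform probability measure on the sphere,
\[
\aver{u}(\bx):=\int_{\bbS^{d-1}}u(\bx,\bv)\,d\bv,\qquad
Ku(\bx,\bv):=\int_{\bbS^{d-1}}\Theta(\bv,\bv')u(\bx,\bv')\,d\bv'.
\]
The unknown $u$ is a photon density. The functions $\sigma_a(\bx)$ and $\sigma_b(\bx)$ measure single-photon and two-photon absorption, while $\sigma_s(\bx)$ and $\Theta$ describe scattering. Photoacoustic imaging gives access to the absorbed energy
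\begin{equation}\label{EQ:Data Semi}
H:=\sigma_a\aver{u}+\sigma_b\aver{u}^2\quad\text{in }\Omega .
\end{equation}
The inverse problem is to find $(\sigma_a,\sigma_b)$ from two such data when the scattering is known. With $\Sigma:=\sigma_a+\sigma_b\aver u$, the model and the datum become those of the linear problem
\begin{equation}\label{EQ:Lin}
\bv\cdot\nabla u+(\Sigma+\sigma_s)u=\sigma_sKu\quad\text{in }X,
\qquad u=g\quad\text{on }\Gamma_-,\qquad H:=\Sigma\aver u .
\end{equation}

The main result of Ren and Zhong \cite[Theorem 4.1 and Corollary 4.3]{RZ20} is a pair of two-sided Lipschitz estimates in $L^2(\Omega)$. The first compares $\Sigma$ with one datum, and the second compares $(\sigma_a,\sigma_b)$ with two. Their proof applies a maximum principle to $u/\aver u$. It assumes that $\Sigma+\bv\cdot\nabla\ln\aver u$ has a positive lower bound, that $\Sigma$ is known on $\partial\Omega$, and that a certain boundary quantity is small. It also rests on the well-posedness of \eqref{EQ:Semi} for small $g$ \cite[Theorem 2.2]{RZ20}, obtained from the averaging lemma, Schauder's theorem and Kellogg's uniqueness criterion.

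Internal data for linear transport were studied earlier in \cite{BJJ,MR}, and related nonlinear problems are treated in \cite{KLRSZ,LRZ,SZ}. In particular, \cite{SZ} solves the forward problem by a contraction in $L^\infty$, under smallness conditions. The work closest to the present one is a second paper of Ren and Zhong \cite{RZ25}. It solves the forward problem for large sources and more general nonlinearities, adding a weighted energy estimate to the three tools above. It also bounds the error in $\Sigma$ by the error in $H$ in $L^1$, without the extra hypotheses of \cite{RZ20}; see \cite[Theorem 3.3]{RZ25}. In $L^p$ it obtains by interpolation a H\"older estimate with exponent $1/p$, which does not recover the $L^2$ Lipschitz estimates.

We prove the well-posedness theorem and both stability estimates of \cite{RZ20}, without the restrictions listed above and in every $L^p$. The simplification comes from the fact that the forward and inverse problems lead to the same pointwise condition, \eqref{EQ:Cond} below. One three-line computation (Lemma~\ref{LEM:Key}) then replaces both the compactness and spectral arguments for the forward problem and the separate argument for the inverse problem. We use only integration along lines, the inequalities of H\"older and Minkowski, and Banach's fixed-point theorem.

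Several ingredients are borrowed. Combining the identity for $H-\wt H$ with the $L^1$ loss of mass through the boundary is the idea of \cite[Theorem 3.3]{RZ25}, and for $p=1$ the upper bound in Theorem~\ref{THM:Lin} is essentially that result. Contraction factors of the form $1-e^{-\lambda\ell}$ are familiar in linear transport \cite{BJ,ES}. Raising the attenuation to a constant is the null-collision device of Monte Carlo methods \cite{W}, and splitting a weakly singular kernel into near and far parts is standard. The reduction of \eqref{EQ:Semi} to \eqref{EQ:Lin} and a $2\times2$ linear system is taken from \cite{RZ20}.

\section{The forward problem}

All inequalities between functions are understood almost everywhere. The following hypotheses, with fixed positive constants as bounds, are in force throughout.

\medskip\noindent
$(\cA)$ (i) $0\le\sigma_s\le\overline\sigma_s$ and $0\le\Theta\le\overline\theta$, and $\Theta$ has integral one in each of its variables; (ii) $0\le\sigma_a\le\overline\sigma_a$, $0\le\sigma_b\le\overline\sigma_b$ and $0\le\Sigma\le\overline\Sigma$; (iii) $0<\underline g\le g\le\overline g$.

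\medskip\noindent
By (i), $K1=1$ and $\aver{|Kf|}\le\aver{|f|}$. We denote the norm of $L^p(X)$ by $\|\cdot\|_p$; on functions of $\bx$ alone it is the norm of $L^p(\Omega)$. Functions are extended by zero for $\bx\notin\Omega$. Let $\ell$ be the diameter of $\Omega$, and let $\tau=\tau(\bx,\bv)\le\ell$ be the distance from $\bx$ to $\partial\Omega$ in the direction $-\bv$.

Take $\lambda:=\overline\Sigma+\overline\sigma_s$ and $q:=1-e^{-\lambda\ell}<1$, and define
\[
Q_\Sigma u:=(\lambda-\sigma_s-\Sigma)u+\sigma_sKu,\qquad
Jg:=e^{-\lambda\tau}g(\bx-\tau\bv,\bv),\qquad
Rf:=\int_0^{\tau}e^{-\lambda t}f(\bx-t\bv,\bv)\,dt .
\]
The equation in \eqref{EQ:Lin} reads $\bv\cdot\nabla u+\lambda u=Q_\Sigma u$. Integrating along lines, we see that a bounded function $u$ solves \eqref{EQ:Lin} if and only if
\begin{equation}\label{EQ:Int}
u=Jg+RQ_\Sigma u .
\end{equation}
If $N\ge\overline g$ and $0\le u\le N$, then $0\le Q_\Sigma u\le\lambda N$, and so
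\begin{equation}\label{EQ:Range}
\underline g\,e^{-\lambda\ell}\le Jg+RQ_\Sigma u\le Ne^{-\lambda\tau}+N(1-e^{-\lambda\tau})=N .
\end{equation}

To compare two pairs $(\Sigma,u)$ and $(\wt\Sigma,\wt u)$ we use differences and midpoints:
\[
w:=u-\wt u,\qquad \delta\Sigma:=\Sigma-\wt\Sigma,\qquad
u_*:=\tfrac12(u+\wt u),\qquad \Sigma_*:=\tfrac12(\Sigma+\wt\Sigma).
\]
They satisfy the product rule
\begin{equation}\label{EQ:Prod}
\Sigma u-\wt\Sigma\wt u=\Sigma_*w+\delta\Sigma\,u_* .
\end{equation}
The condition in the next lemma says that, up to an error $F$, the relative change of the absorption is no larger than that of the averaged density.

\begin{lemma}\label{LEM:Key}
Let $u,\wt u\in L^\infty(X)$ be non-negative and let $0\le\Sigma,\wt\Sigma\le\overline\Sigma$. Suppose that a non-negative $F\in L^\infty(\Omega)$ satisfies
\begin{equation}\label{EQ:Cond}
|\delta\Sigma|\,\aver{u_*}\le\Sigma_*\,|\aver w|+F .
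\end{equation}
Then $\|RQ_\Sigma u-RQ_{\wt\Sigma}\wt u\|_1\le q\|w\|_1+(q/\lambda)\|F\|_1$.
\end{lemma}

\begin{proof}
By \eqref{EQ:Prod}, $Q_\Sigma u-Q_{\wt\Sigma}\wt u=(\lambda-\sigma_s-\Sigma_*)w+\sigma_sKw-\delta\Sigma\,u_*$. The coefficient of $w$ is non-negative, so
\[
\aver{|Q_\Sigma u-Q_{\wt\Sigma}\wt u|}\le(\lambda-\Sigma_*)\aver{|w|}+|\delta\Sigma|\,\aver{u_*}\le\lambda\aver{|w|}+F .
\]
Integrate over $\Omega$ and use $\|Rf\|_1\le\int_0^\ell e^{-\lambda t}\,dt\,\|f\|_1=(q/\lambda)\|f\|_1$.
\end{proof}

The case $F=0$ gives well-posedness for sources of any size.

\begin{theorem}\label{THM:Well}
Under $(\cA)$, problem \eqref{EQ:Semi} has exactly one bounded non-negative solution, and this solution satisfies
\[
\underline g\,e^{-(\overline\sigma_a+\overline\sigma_b\overline g+\overline\sigma_s)\ell}\le u\le\overline g .
\]
\end{theorem}

\begin{proof}
Fix $N\ge\overline g$ and take $\overline\Sigma=\overline\sigma_a+\overline\sigma_bN$. The set $\cB_N:=\{u: 0\le u\le N\}$ is closed in $L^1(X)$. By \eqref{EQ:Range}, it is mapped into itself by
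\[
\Phi u:=Jg+RQ_{\sigma_a+\sigma_b\aver u}\,u .
\]
For $u,\wt u\in\cB_N$, put $\Sigma=\sigma_a+\sigma_b\aver u$ and $\wt\Sigma=\sigma_a+\sigma_b\aver{\wt u}$. Then
\[
|\delta\Sigma|\,\aver{u_*}=\sigma_b\aver{u_*}\,|\aver w|\le\Sigma_*\,|\aver w| ,
\]
so $\Phi$ is a contraction by Lemma~\ref{LEM:Key}. Hence \eqref{EQ:Semi} has exactly one solution in each $\cB_N$. These sets increase with $N$ and exhaust the bounded non-negative functions, so the solution in $\cB_{\overline g}$ is the only one. The bounds are \eqref{EQ:Range} with $N=\overline g$.
\end{proof}

From now on, ``solution'' means bounded non-negative solution. The same proof with $\sigma_a=\Sigma$ and $\sigma_b=\overline\sigma_b=0$ shows that \eqref{EQ:Lin} has a unique solution, and that $c\le u\le\overline g$ with $c:=\underline g\,e^{-\lambda\ell}$.

\section{Inversion with known scattering}

In this section $1\le p\le\infty$, and $C$ stands for positive constants that depend only on $\Omega$ and the bounds in $(\cA)$. The non-scattering case $\sigma_s\equiv0$ is included.

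\subsection{Stability estimates}

All the estimates follow from the next lemma, applied with different choices of $F$.

\begin{lemma}\label{LEM:Lp}
Let $u$ and $\wt u$ solve \eqref{EQ:Lin} with coefficients $\Sigma$ and $\wt\Sigma$ and the same source $g$. If \eqref{EQ:Cond} holds with a non-negative $F\in L^\infty(\Omega)$, then
\[
\|\aver{w}\|_p+\|\delta\Sigma\|_p\le C\|F\|_p .
\]
\end{lemma}

\begin{proof}
Put $\rho:=\aver{|w|}$ and $h:=\rho+F$. Since $\aver{u_*}\ge c$, condition \eqref{EQ:Cond} gives $|\delta\Sigma|\le Ch$. It is therefore enough to show that $\|\rho\|_p\le C\|F\|_p$.

By \eqref{EQ:Int} and Lemma~\ref{LEM:Key}, $\|w\|_1\le q\|w\|_1+(q/\lambda)\|F\|_1$. As $q<1$ and $\|\rho\|_1=\|w\|_1$, we obtain
\begin{equation}\label{EQ:L1}
\|h\|_1\le C\|F\|_1 .
\end{equation}

To pass to $L^p$, subtract the two transport equations and use \eqref{EQ:Prod}:
\[
\bv\cdot\nabla w+(\Sigma_*+\sigma_s)w=\sigma_sKw-\delta\Sigma\,u_*\quad\text{in }X,\qquad w=0\quad\text{on }\Gamma_- .
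\]
The right side has modulus at most $\overline\sigma_s\overline\theta\rho+\overline g\,|\delta\Sigma|\le Mh$, for a constant $M>0$ of the same kind as $C$. The attenuation $\Sigma_*+\sigma_s$ is non-negative, so $|w(\bx,\bv)|\le M\int_0^\infty h(\bx-t\bv)\,dt$. Average in $\bv$, cut the integral at $t=r:=1/(2M)$, and read the part $t>r$ as an integral in polar coordinates:
\[
\rho(\bx)\le M\int_0^r\!\int_{\bbS^{d-1}}h(\bx-t\bv)\,d\bv\,dt
+\frac{M}{|\bbS^{d-1}|}\int_{|\bx-\by|>r}\frac{h(\by)}{|\bx-\by|^{d-1}}\,d\by .
\]
By Minkowski's inequality, the first term has $L^p$ norm at most $Mr\|h\|_p=\frac12\|h\|_p$. The second is at most $C\|h\|_1$ at every point. With \eqref{EQ:L1} and H\"older's inequality, this gives
\[
\|\rho\|_p\le\tfrac12\|\rho\|_p+\tfrac12\|F\|_p+C|\Omega|^{1/p}\|F\|_1\le\tfrac12\|\rho\|_p+C\|F\|_p .
\]
Since $\rho$ is bounded, the term $\frac12\|\rho\|_p$ can be absorbed on the left.
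\end{proof}

For $p=2$, the next statement contains \cite[Theorem 4.1]{RZ20}.

\begin{theorem}\label{THM:Lin}
Assume $(\cA)$. Let $H$ and $\wt H$ be the data of \eqref{EQ:Lin} for the coefficients $\Sigma$ and $\wt\Sigma$ and the same source $g$. Then
\[
C^{-1}\|H-\wt H\|_{L^p(\Omega)}\le\|\Sigma-\wt\Sigma\|_{L^p(\Omega)}\le C\|H-\wt H\|_{L^p(\Omega)} .
\]
\end{theorem}

\begin{proof}
The angular average of \eqref{EQ:Prod} is
\begin{equation}\label{EQ:dH}
H-\wt H=\Sigma_*\aver w+\delta\Sigma\,\aver{u_*} .
\end{equation}
Thus \eqref{EQ:Cond} holds with $F=|H-\wt H|$, and Lemma~\ref{LEM:Lp} gives the right inequality. Condition \eqref{EQ:Cond} also holds, trivially, with $F=\overline g\,|\delta\Sigma|$. So $\|\aver w\|_p\le C\|\delta\Sigma\|_p$, and \eqref{EQ:dH} gives the left inequality.
\end{proof}

The lower bound on $g$ entered this argument only through $\aver{u_*}\ge c$.

To tell $\sigma_a$ from $\sigma_b$, we need two sources $g_1,g_2$ whose solutions $u_1,u_2$ of \eqref{EQ:Semi} satisfy
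\begin{equation}\label{EQ:Sep}
|\aver{u_1}-\aver{u_2}|\ge\eps\quad\text{in }\Omega,\qquad\text{for some }\eps>0 .
\end{equation}
This is the property by which sources are selected in \cite[Lemma 4.2]{RZ20}. It can be arranged knowing only the bounds on the coefficients.

\begin{lemma}\label{LEM:Src}
Let $g_1$ satisfy $(\cA)$, and put $\eps:=\frac12\underline g\,e^{-(\overline\sigma_a+\overline\sigma_b\overline g+\overline\sigma_s)\ell}$. Then \eqref{EQ:Sep} holds for every $g_2$ with $0<\inf g_2\le\sup g_2\le\eps$.
\end{lemma}

\begin{proof}
Theorem~\ref{THM:Well}, applied to each source with its own bounds, gives $u_1\ge2\eps$ and $u_2\le\eps$.
\end{proof}

For $p=2$, the next statement contains \cite[Corollary 4.3]{RZ20}.

\begin{corollary}\label{COR:Semi}
Let the coefficient pairs $(\sigma_a,\sigma_b)$, $(\wt\sigma_a,\wt\sigma_b)$ and the sources $g_1,g_2$ satisfy $(\cA)$, and let $\bH=(H_1,H_2)$ and $\wt\bH=(\wt H_1,\wt H_2)$ be the corresponding data \eqref{EQ:Data Semi}. Suppose that \eqref{EQ:Sep} holds for the pair $(\sigma_a,\sigma_b)$. Then
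\[
C^{-1}\|\bH-\wt\bH\|_{L^p(\Omega)}
\le\|\sigma_a-\wt\sigma_a\|_{L^p(\Omega)}+\|\sigma_b-\wt\sigma_b\|_{L^p(\Omega)}
\le\frac C\eps\,\|\bH-\wt\bH\|_{L^p(\Omega)} .
\]
In particular, $\bH$ determines $(\sigma_a,\sigma_b)$.
\end{corollary}

\begin{proof}
Write $\delta\sigma_a:=\sigma_a-\wt\sigma_a$ and $\delta\sigma_b:=\sigma_b-\wt\sigma_b$, and fix $j\in\{1,2\}$. The functions $u=u_j$ and $\wt u=\wt u_j$ solve \eqref{EQ:Lin} with $\Sigma=\sigma_a+\sigma_b\aver u$ and $\wt\Sigma=\wt\sigma_a+\wt\sigma_b\aver{\wt u}$. Both coefficients are at most $\overline\Sigma:=\overline\sigma_a+\overline\sigma_b\overline g$, and
\begin{equation}\label{EQ:dS}
\delta\Sigma=\delta\sigma_a+\delta\sigma_b\aver{u_j}+\wt\sigma_b\aver w .
\end{equation}

By \eqref{EQ:dH}, Lemma~\ref{LEM:Lp} applies with $F=|H_j-\wt H_j|$. It bounds both $\delta\Sigma$ and $\aver w$, so
\[
\|\delta\sigma_a+\delta\sigma_b\aver{u_j}\|_p\le C\|H_j-\wt H_j\|_p,\qquad j=1,2 .
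\]
Subtracting the two functions on the left and using \eqref{EQ:Sep}, we get $\eps\|\delta\sigma_b\|_p\le C\|\bH-\wt\bH\|_p$. The estimate for $j=1$ then bounds $\delta\sigma_a$. As $\eps\le\overline g$, the right inequality follows.

For the left inequality, put $b:=\min(\sigma_b,\wt\sigma_b)$ and $G:=|\delta\sigma_a|+\overline g\,|\delta\sigma_b|$. From \eqref{EQ:dS}, and the same identity with the two media exchanged, we have $|\delta\Sigma|\le b\,|\aver w|+G$. Since $b\aver{u_*}\le\Sigma_*$, condition \eqref{EQ:Cond} holds with $F=\overline g\,G$. Theorem~\ref{THM:Lin} and Lemma~\ref{LEM:Lp} now give $\|H_j-\wt H_j\|_p\le C\|\delta\Sigma\|_p\le C\|G\|_p$.
\end{proof}

This completes the proof of the main results. The rest of the section contains two by-products.

\begin{remark}
The particular sources built in the proof of \cite[Lemma 4.2]{RZ20} satisfy $g_1-g_2\ge\gamma$ for some $\gamma>0$, and $\sigma_b\overline g\le\sigma_s\inf\Theta$. For such sources \eqref{EQ:Sep} can also be read off from the map $\Phi$. Indeed, if $\overline g\ge u\ge\wt u\ge0$, then
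\[
Q_{\sigma_a+\sigma_b\aver u}\,u-Q_{\sigma_a+\sigma_b\aver{\wt u}}\,\wt u
=(\lambda-\sigma_s-\sigma_a-\sigma_b\aver u)w+\sigma_sKw-\sigma_b\wt u\aver w\ge0 .
\]
By induction on $k\ge1$, the iterate $\Phi^k0$ for $g_1$ exceeds the one for $g_2$ by at least $\gamma e^{-\lambda\ell}$. The same then holds for the limits $u_1$ and $u_2$.
\end{remark}

\subsection{A convergent reconstruction}

Lemma~\ref{LEM:Key} also yields a reconstruction scheme. It is a variant of the iteration in \cite[Section 4.2]{RZ20}, with a single integration along lines in each step.

\begin{corollary}
Assume $(\cA)$, and let $u^\dagger$ and $H$ be the solution and the datum of \eqref{EQ:Lin} for a coefficient $\Sigma^\dagger$. Set $\Sigma[u]:=\min(H/\aver u,\overline\Sigma)$. Starting from any $u^0$ with $c\le u^0\le\overline g$, define
\[
u^{k+1}:=Jg+RQ_{\Sigma[u^k]}\,u^k .
\]
Then $\|u^k-u^\dagger\|_1+\|\Sigma[u^k]-\Sigma^\dagger\|_1\le Cq^k$.
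\end{corollary}

\begin{proof}
By \eqref{EQ:Range}, $c\le u^k\le\overline g$ for all $k$. Let $u,\wt u$ obey these bounds, and put $\Sigma=\Sigma[u]$ and $\wt\Sigma=\Sigma[\wt u]$. Where $\aver u\ge\aver{\wt u}$, we have $\delta\Sigma\le0$ and $\Sigma\aver u\ge\wt\Sigma\aver{\wt u}$. By \eqref{EQ:Prod}, this gives \eqref{EQ:Cond} with $F=0$, and the case $\aver u\le\aver{\wt u}$ is symmetric. Since $\Sigma[u^\dagger]=\Sigma^\dagger$, Lemma~\ref{LEM:Key} yields $\|u^{k+1}-u^\dagger\|_1\le q\|u^k-u^\dagger\|_1$. Finally, \eqref{EQ:Cond} gives $|\Sigma[u^k]-\Sigma^\dagger|\le(\overline\Sigma/c)\,|\aver{u^k-u^\dagger}|$.
\end{proof}

\section{Concluding remarks}

Condition \eqref{EQ:Cond} holds with $F=0$ both for the law $\Sigma=\sigma_a+\sigma_b\aver u$ of the forward problem and for the law $\Sigma=H/\aver u$ of the inverse problem. This is why one lemma serves both, and why no derivative of $\aver u$ has to be controlled.

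The argument has limits. Its constants grow exponentially with $\lambda\ell$, so it says nothing about the diffusive limit, for which see \cite{RZ25}. For absorption laws of higher degree in $\aver u$, condition \eqref{EQ:Cond} with $F=0$ can fail at high intensity, so the forward theory of \cite{RZ25} remains more general than Theorem~\ref{THM:Well}. We have considered bounded sources only; the separate results of \cite{RZ20} on collimated and point sources are not revisited here.

\begin{thebibliography}{10}

\bibitem{BJ}
G.~Bal and A.~Jollivet, \emph{Stability estimates in stationary inverse transport}, Inverse Probl. Imaging, 2 (2008); arXiv:0804.1320.

\bibitem{BJJ}
G.~Bal, A.~Jollivet and V.~Jugnon, \emph{Inverse transport theory of photoacoustics}, Inverse Problems, 26 (2010); arXiv:0908.4012.

\bibitem{ES}
H.~Egger and M.~Schlottbom, \emph{An $L^p$ theory for stationary radiative transfer}, Appl. Anal., 93 (2014); arXiv:1304.6504.

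\bibitem{KLRSZ}
J.~Kraisler, W.~Li, K.~Ren, J.~C. Schotland and Y.~Zhong, \emph{Transport models for wave propagation in scattering media with nonlinear absorption}, arXiv:2210.17024.

\bibitem{LRZ}
R.-Y. Lai, K.~Ren and T.~Zhou, \emph{Inverse transport and diffusion problems in photoacoustic imaging with nonlinear absorption}, arXiv:2107.08118.

\bibitem{MR}
A.~V. Mamonov and K.~Ren, \emph{Quantitative photoacoustic imaging in the radiative transport regime}, Commun. Math. Sci., 12 (2014); arXiv:1207.4664.

\bibitem{RZ20}
K.~Ren and Y.~Zhong, \emph{Unique determination of absorption coefficients in a semilinear transport equation}, arXiv:2007.09516 (2020). Statement numbers refer to the arXiv version.

\bibitem{RZ25}
K.~Ren and Y.~Zhong, \emph{Forward and inverse problems of a semilinear transport equation}, arXiv:2509.06183 (2025).

\bibitem{SZ}
P.~Stefanov and Y.~Zhong, \emph{Inverse boundary problem for the two photon absorption transport equation}, arXiv:2104.06566.

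\bibitem{W}
E.~R. Woodcock, T.~Murphy, P.~J. Hemmings and T.~C. Longworth, \emph{Techniques used in the GEM code for Monte Carlo neutronics calculations in reactors and other systems of complex geometry}, in Report ANL-7050, Argonne National Laboratory, 1965.

\end{thebibliography}

\end{document}
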